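\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\To}{\longrightarrow}
\newcommand{\n}{\mathbf n}

\title{A Bernstein Type Theorem For Ancient Mean Curvature Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that an ancient mean curvature flow of entire graphs in $\Real^3$ with finite entropy is a static plane or the bowl soliton. No self-similarity, no sign of the mean curvature and no bound on the height or the slope is assumed. The dimension is sharp: for $n\geq3$, every non-round closed embedded self-shrinker in $\Real^n$ gives rise to a counterexample in $\Real^{n+1}$.
\end{abstract}
\maketitle

\section{Introduction}
This note solves the Bernstein problem for ancient mean curvature flows of finite entropy. The graphs $M_t\subset\Real^{n+1}$ of a function $u(\cdot,t)$ move by mean curvature exactly when
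\begin{equation}
\label{Graph}
u_t=\sqrt{1+|Du|^2}\;\mathrm{div}\left(\frac{Du}{\sqrt{1+|Du|^2}}\right).
\end{equation}
A solution is \emph{ancient} if it exists for all $t\leq0$, and \emph{entire} if it is defined on all of $\Real^n$. It has \emph{finite entropy}, in the sense of Colding and Minicozzi \cite{CM}, if and only if there is a $\lambda$ with
\begin{equation}
\label{Area}
\mathrm{Vol}(M_t\cap B_r(x))\leq\lambda r^n\quad\text{for all }x,\ r\text{ and }t.
\end{equation}
Every blow-up limit of a flow of closed hypersurfaces is ancient and satisfies (\ref{Area}).

Three classes of entire ancient solutions have been studied separately, each through its own elliptic equation. Static solutions are minimal graphs. They are planes for $n=2$ by Bernstein's theorem, and the first non-flat examples occur for $n=8$; see \cite{BDG}. Self-shrinking solutions are hyperplanes for every $n$. Ecker and Huisken \cite{EH1} proved this for graphs of polynomial growth, and L. Wang \cite{W} proved it in general. A solution that translates vertically is, for $n=2$, the rotationally symmetric bowl soliton, by the work of X.-J. Wang \cite{Wa} and of Spruck and Xiao \cite{SX}. Non-convex translating examples for $n=8$ were recently found by D\'avila, del Pino and Wei \cite{DPW}. For ancient solutions that are not solitons, the classification results known to us assume control of the slope \cite{Ku}, convexity and noncollapsing \cite{BC}, small entropy \cite{CHH}, or a blow-down of multiplicity one \cite{BL}. We show that none of these is needed for $n=2$. On the other hand, rigidity is lost already for $n=3$, well before it is lost for minimal graphs.

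The main difficulty is that the blow-down of an ancient graph can have multiplicity, as it does for the grim reaper cylinder. We prove that multiplicity prevents the graph from being entire. The first ingredient is a sheeting theorem. It rests on the observation that, for a two-dimensional graph with unit normal $\n$, the anisotropic area $\int\max\{|\langle\n,e\rangle|,b\}$ decreases at a rate which controls the full curvature on the set $\{|\langle\n,e\rangle|<b\}$. This allows a De Giorgi iteration. Such an iteration for the tilt was used by Bellettini \cite{Be} for stable minimal hypersurfaces, and a sheeting theorem for mean convex flows is due to White \cite{Wh}. The second ingredient is that the sheets extend without folding far beyond the parabolic scale $\sqrt{|t|}$. Our starting point here is the Harnack inequality for the distance between sheets, as in \cite{Wh} and in the work of Bamler and Kleiner \cite{BK}. Blow-downs with multiplicity of ancient curves were studied by Choi, Seo, Su and Zhao \cite{CSSZ}.

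In what follows, points of $\Real^{n+1}$ are written $x=(x',z)$, and the $z$-direction is called vertical; $B_r$ is the ball of radius $r$ about the origin; $A$ is the second fundamental form and $H=\mathrm{div}\,\n$, so that the flow has velocity $-H\n$; $\mathcal B:\Real^2\To\Real$ is the radial function with $\mathcal B(0)=0$ for which $\mathcal B+t$ solves (\ref{Graph}). Our main result is the following.

\begin{thm}
\label{Thm1}
Let $u:\Real^2\times(-\infty,0]\To\Real$ be a smooth solution of \emph{(\ref{Graph})} with finite entropy. Then either $u$ is an affine function independent of $t$, or
\[
u(x',t)=c^{-1}\mathcal B\big(c(x'-x_0')\big)+ct+z_0
\]
for some $c\neq0$ and $(x_0',z_0)\in\Real^3$.
\end{thm}

This is immediate from a statement about graphs over arbitrary domains, which is a version without convexity of the dichotomy in \cite{Wa}. By a \emph{flow of complete graphs} we mean a smooth mean curvature flow of non-empty surfaces, properly embedded in space-time, such that each $M_t$ is the graph of a smooth function on an open subset of $\Real^2$.

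\begin{thm}
\label{Thm2}
Let $\{M_t\}_{t\leq0}$ be a flow of complete graphs in $\Real^3$ with finite entropy. Then one of the following holds:
\begin{enumerate}
\item $M_t$ is a static plane or a bowl soliton with vertical axis;
\item all $M_t$ lie between two fixed parallel vertical planes;
\item $M_t\subset\{|x'-x_0'|^2\leq2(T-t)\}$ for some $x_0'$ and $T$ and all $t$.
\end{enumerate}
\end{thm}

Non-round closed embedded self-shrinkers exist in $\Real^n$ for all $n\geq3$, by Angenent \cite{An}. Hence the next theorem shows that the dimension in Theorem \ref{Thm1} is optimal.

\begin{thm}
\label{Thm3}
Let $n\geq3$, and let $\Gamma\subset\Real^n$ be a closed connected embedded self-shrinking hypersurface other than the round sphere. Then \emph{(\ref{Graph})} has a smooth solution on $\Real^n\times\Real$ with finite entropy such that $|t|^{-1/2}M_t$ converges to $\Gamma\times\Real$, smoothly and with multiplicity one, as $t\to-\infty$. In particular, it is not mean convex, and it is not static, shrinking or translating.
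\end{thm}

\begin{rem}
Finite entropy cannot be dropped from Theorem \ref{Thm1}, as the solution $\sinh u=e^{-t}\cos x_1$ shows. It is automatic for entire solutions with $u_t\geq0$ or $u_t\leq0$. Indeed, the vertically constant extension of $\n$ then has divergence of one sign, and the divergence theorem on one side of $M_t$ gives $\mathrm{Vol}(M_t\cap B_r(x))\leq\mathrm{Vol}(\partial B_r)$. Thus a mean convex ancient entire graph in $\Real^3$ is a plane or a bowl, with no assumption at infinity. Entire self-shrinkers also have finite entropy, by \cite{DX} and \cite{CM}. So Theorem \ref{Thm1} contains all three of the theorems for $n=2$ recalled above.
\end{rem}

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}
Let $M_t$ be as in Theorem \ref{Thm2}, with upward normal $\n$ and with $0\in M_0$. We write $\Box=\partial_t-\Delta_{M_t}$, where $\partial_t$ follows the normal motion. For a fixed vector $e$, and for a function $v$ on space-time,
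\begin{equation}
\label{Box}
\Box\langle\n,e\rangle=|A|^2\langle\n,e\rangle,\qquad \Box v=v_t-\mathrm{tr}_{TM_t}D^2v.
\end{equation}
Double integrals are taken with respect to area and time.

First, we use that $\n$ takes values in a hemisphere. Let $\omega$ be the area form of $S^2$, so that $2\n^*\omega$ is $H^2-|A|^2$ times the area form of $M_t$. Since $\omega$ has a smooth primitive near the closed upper hemisphere, Stokes' theorem gives, for any cut-off function $\eta$,
\[
\int(|A|^2-H^2)\eta^2\leq C\int|A||\eta||\nabla\eta|.
\]
Also $\frac{d}{dt}\int\eta^2\leq-\frac12\int H^2\eta^2+2\int|D\eta|^2$. Together with (\ref{Area}), these imply
\begin{equation}
\label{Curv}
\int_{t-r^2}^t\int_{M_s\cap B_r(x)}|A|^2\,ds\leq C\lambda r^2.
\end{equation}
The next lemma is a version of this estimate that is localized in the Gauss image.

\begin{lem}
\label{Lem1}
Let $e$ be a unit vector, $\pi$ the projection onto $e^\perp$, and $w=\langle\n,e\rangle$. Consider a union of components of the flow over a disc in $e^\perp$ and a time interval, on which $\langle x,e\rangle$ is bounded. Let $\eta=\eta(\pi x)$ be smooth with compact support in the disc. Then, for $\frac12<b<1$,
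\begin{equation}
\label{Lyap}
\frac{d}{dt}\int\max\{|w|,b\}\,\eta^2\leq-\frac14\int_{\{|w|<b\}}|A|^2\eta^2+C\int_{\{|w|<b\}}|D\eta|^2
\end{equation}
in the integrated sense, where $C$ depends only on $e$.
\end{lem}
\begin{proof}
Let $\psi>0$ be a smooth even convex function with $\psi(s)=|s|$ for $|s|\geq b$. Use $w$ and the angle $\varphi$ about $e$ as coordinates on $S^2$, so that $\omega=-dw\wedge d\varphi$. Put
\[
\alpha_0=\det(e,\n,d\n)=(1-w^2)\,d\varphi.
\]
We claim that there is a one-form $\alpha$, bounded independently of $\psi$ and $b$, with $\alpha=\pm\alpha_0$ on $\{\pm w\geq b\}$ and $d\alpha=2\psi(w)\,\omega$ on the upper hemisphere.

To see this, take a smooth $\zeta(w)$ equal to $0$ for $w\geq\frac14$ and to $1$ for $w\leq-\frac14$. The band $\{|w|<\frac12\}$ is connected and meets the open lower hemisphere. So there is a one-form $\gamma$, compactly supported in the band, such that $d(\zeta\,d\varphi-\gamma)$ is supported in the open lower hemisphere. With $m(w)=2\int_w^1\psi$, the form
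\[
\alpha=m(w)\,d\varphi-m(-1)(\zeta\,d\varphi-\gamma)
\]
has the stated properties.

Put $\phi=\eta^2$. By (\ref{Box}),
\[
\frac{d}{dt}\int\psi(w)\phi=\int\big(\psi'\Delta w+w\psi'|A|^2-\psi H^2\big)\phi-\int H\psi\langle\n,D\phi\rangle.
\]
By the claim, $\int\psi\,(|A|^2-H^2)\phi=\int d\phi\wedge\n^*\alpha$. Therefore
\begin{align*}
\frac{d}{dt}\int\psi(w)\phi={}&-\int\big(\psi''|\nabla w|^2+(\psi-w\psi')|A|^2\big)\phi\\
&+\int d\phi\wedge\n^*\alpha-\int\big(\psi'\langle\nabla w,\nabla\phi\rangle+H\psi\langle\n,D\phi\rangle\big).
\end{align*}
In an oriented principal frame $e_1,e_2$ with principal curvatures $\kappa_1,\kappa_2$,
\begin{align*}
(d\phi\wedge\n^*\alpha_0)(e_1,e_2)&=-\kappa_2\phi_1\langle e,e_1\rangle-\kappa_1\phi_2\langle e,e_2\rangle\\
&=\langle\nabla w,\nabla\phi\rangle-H\langle e,\nabla\phi\rangle
=\langle\nabla w,\nabla\phi\rangle+Hw\langle\n,D\phi\rangle,
\end{align*}
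where the last step uses $\langle e,D\phi\rangle=0$. Thus the terms containing $D\phi$ cancel pointwise on $\{|w|\geq b\}$. Elsewhere they are bounded by $C|A||D\phi|$.

Now let $\psi\to\max\{|\cdot|,b\}$. Then $\psi-w\psi'$ converges boundedly to $b$ times the characteristic function of $\{|w|<b\}$. The Cauchy--Schwarz inequality gives (\ref{Lyap}).
\end{proof}

To use (\ref{Lyap}) we need to count sheets.

\begin{lem}
\label{Lem2}
Let $D$ be an embedded geodesic disc in a plane or a round cylinder. Let $S$ be a surface in a thin tubular neighborhood, on which the nearest point projection $\pi:S\To D$ is proper. Let $w$ be the inner product of the unit normals of $S$ at $x$ and of $D$ at $\pi x$. Put $S_0=\{|w|<\frac12\}$ and $N(y)=\#\pi^{-1}(y)$. Then, for some integer $k$,
\[
\int_D|N-k|\leq C\,\mathrm{Vol}(S_0)+C\Big(\int_{S_0}|\nabla w|\Big)^2.
\]
\end{lem}
\begin{proof}
By the coarea formula, there is a regular value $s\in(\frac14,\frac12)$ of $|w|$ such that $\{|w|=s\}$ has length $\ell\leq C\int_{S_0}|\nabla w|$. Let $N_s$ count the preimages with $|w|>s$. This function jumps only across the projection of $\{|w|=s\}$, and its total variation is at most $C\ell$. If $k$ is an integer median of $N_s$, the Sobolev--Poincar\'e inequality gives
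\[
\int_D|N_s-k|\leq\int_D|N_s-k|^2\leq C\ell^2.
\]
Finally, $\int_D(N-N_s)\leq C\,\mathrm{Vol}(S_0)$ by the area formula.
\end{proof}

Second, we prove the sheeting theorem and use it to find the blow-downs.

\begin{lem}
\label{Lem3}
Let $M^i_t$ be unions of components, in a fixed open subset of space-time, of translated and parabolically rescaled copies of $M_t$. Suppose that for almost every $t$ their area measures converge to $Q$ times that of a smooth embedded flow $\Sigma_t$, where $Q$ is a fixed positive integer. Then, near each point of the limit and for large $i$, $M^i_t$ consists of $Q$ normal graphs over $\Sigma_t$, and these converge smoothly to $\Sigma_t$.
\end{lem}
\begin{proof}
By Huisken's monotonicity formula \cite{H}, the flows converge locally in the Hausdorff sense. Magnify about a point of the limit, and let $e$ be the normal there. Let $D_r$ be the disc of radius $r$ in $e^\perp$, and let $Z_r$ be the nearby part of the $i$-th flow over $D_r\times(-r^2,r^2)$. Fix $\eta_0\in C_c^\infty(D_1)$ with $\int_{D_1}\eta_0^2=1$, and let $\epsilon>0$.

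If the magnification is large, and then $i$ is large, $\langle x,e\rangle$ is as small as we like on $Z_3$. Since $\Box\langle x,e\rangle^2=-2(1-w^2)$, we may assume that $\iint_{Z_2}(1-w^2)\leq\epsilon$. We may also assume that, at one time in $(-4,-3)$ and at one time in $(3,4)$,
\[
\Big|\int\eta_0^2-Q\Big|+\int(1-w^2)\eta_0^2\leq C\epsilon.
\]
Apply (\ref{Lyap}) between each of these times and an intermediate time. For small $\epsilon$ we get
\begin{equation}
\label{Count}
\Big|\int\max\{|w|,b\}\,\eta_0^2-Q\Big|\leq\frac14\quad\text{for all }|t|\leq3\text{ and }\frac12<b\leq\frac34.
\end{equation}

For $j\geq0$ put
\[
r_j=1+2^{-j-1},\qquad b_j=\tfrac12+2^{-j-2},\qquad U_j=Z_{r_j}\cap\{|w|<b_j\}.
\]
Let $y_j(t)$ be the area of $U_j$ at time $t$, and let $Y_j=\int y_j\,dt$. Thus $Y_0\leq C\epsilon$.

The projection $\pi$ pushes the area measure weighted by $|w|$ forward to $N\,dy$. Hence, by Lemma \ref{Lem2}, the push-forward of the area measure weighted by $\max\{|w|,b_j\}$ differs from $k\,dy$, in total variation on $D_{r_j}$, by at most
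\begin{equation}
\label{Err}
C\,y_j(t)\Big(1+\int_{\pi^{-1}D_2}|A|^2\Big).
\end{equation}
We may take $k=Q$. Indeed, if (\ref{Err}) is small, this is forced by (\ref{Count}). Otherwise it follows from (\ref{Area}) after increasing $C$.

Let $r'=\frac12(r_j+r_{j+1})$. By (\ref{Curv}), each of the intervals $(-r_j^2,-r'^2)$ and $(r'^2,r_j^2)$ contains a time at which (\ref{Err}) is at most $C4^jY_j$. Integrate (\ref{Lyap}) between these two times, with $b=b_j$ and with $\eta$ cutting off between $D_{r'}$ and $D_{r_j}$. The two terms $Q\int\eta^2dy$ cancel, and we obtain
\begin{equation}
\label{Cacc}
\iint_{U_j\cap Z_{r'}}|A|^2\leq C4^jY_j.
\end{equation}

Let $\chi(w)$ equal $1$ for $|w|\leq b_{j+1}$ and vanish for $|w|\geq b_j$. By (\ref{Box}), we can arrange that $|\Box\chi|+|\nabla\chi|^2\leq C4^j|A|^2$. Let $h$ be the product of $\chi(w)$ and a cut-off function between $Z_{r_{j+1}}$ and $Z_{r'}$. Then (\ref{Cacc}) gives
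\[
\sup_t\int h^2+\iint\big(|\nabla h|^2+H^2h^2\big)\leq C16^jY_j.
\]
The Michael--Simon inequality, applied to $h^2$, gives
\[
\int h^4\leq C\int h^2\int\big(|\nabla h|^2+H^2h^2\big).
\]
Hence $Y_{j+1}\leq C\,256^jY_j^2$, and $Y_j\to0$ if $\epsilon$ is small.

Therefore $|w|\geq\frac12$ on $Z_1$. So $Z_1$ is a union of uniformly Lipschitz graphs, and there are $Q$ of them by (\ref{Count}). The interior estimates of \cite{EH2} give smooth convergence.
\end{proof}

A \emph{blow-down} is a limit, as Brakke flows on $t<0$, of the flows $R_i^{-1}M_{R_i^2t}$ with $R_i\to\infty$.

\begin{lem}
\label{Lem4}
There is an integer $Q\geq1$ such that one of the following holds:
\begin{enumerate}
\item[(P)] every blow-down is a static plane with multiplicity $Q$;
\item[(C)] every blow-down is the cylinder $\{|x'|^2=-2t\}$ with multiplicity $Q$.
\end{enumerate}
In both cases the convergence is smooth, with $Q$ sheets.
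\end{lem}
\begin{proof}
By the monotonicity formula, a blow-down is non-zero and self-similar. By the same formula and (\ref{Curv}), its time $-1$ slice is a limit of properly embedded surfaces with bounded area ratios, along which, locally, $\int|A|^2$ is bounded and $\int(H-\frac12\langle x,\n\rangle)^2\to0$. Ilmanen \cite{I} proved that such a limit is a smooth properly embedded self-shrinker $\Sigma$ with integer multiplicity. Since $\Sigma$ is connected (see \cite[Corollary C.4]{CCMS}), the multiplicity is constant and Lemma \ref{Lem3} applies.

Hence $\Sigma$ has a unit normal whose vertical component $f$ is non-negative. We have
\[
\Delta f-\tfrac12\langle x,\nabla f\rangle+|A|^2f=0,
\]
so either $f>0$ or $f\equiv0$. If $f>0$, the argument of \cite{W} gives
\[
\int_\Sigma|A|^2\eta^2e^{-|x|^2/4}\leq\int_\Sigma|\nabla\eta|^2e^{-|x|^2/4}
\]
for all cut-off functions $\eta$, so $\Sigma$ is a plane by (\ref{Area}). If $f\equiv0$, then $\Sigma$ is the product of $\Real$ and a properly embedded self-shrinking curve. Such a curve is a line or the round circle; see \cite{AL} and \cite{CM}.

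The set of blow-downs is connected, so the type and the multiplicity do not depend on the sequence.
\end{proof}

Suppose that $Q=1$. The entropy of $M_t$ is at most that of its blow-down, and so at most that of the cylinder. Choi, Haslhofer and Hershkovits \cite{CHH} proved that an ancient flow in $\Real^3$ with this entropy bound is a static plane, a round shrinking sphere or cylinder, an ancient oval, or a bowl. Of these, only planes and bowls with vertical axis can be graphs. This is case (1) of Theorem \ref{Thm2}.

From now on we assume that $Q\geq2$. The planes in (P) are then vertical, since $M_t$ is a graph.

Third, we show that the flow converges to a single blow-down at a polynomial rate. Let $P_R$ be the part of the flow in $B_R\times[-R^2,0]$. We say that a function $v$ is \emph{of order $\beta$} if, for every $K$,
\[
|v|\leq C_KR^\beta\quad\text{on }M_{-R^2}\cap B_{KR},\text{ for all }R\geq1.
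\]

\begin{lem}
\label{Lem5}
Suppose that $\Box v\leq0$, and put $m(R)=\sup_{P_R}v_+$. Then, for $K\geq2$,
\begin{equation}
\label{Barrier}
m(R)\leq\sup_{M_{-R^2}\cap B_{KR}}v_++Ce^{-K/2}m(KR).
\end{equation}
If moreover $m(R)=O(R^2)$ and $v$ is of order $\beta\in[0,1]$, then $m(R)=O(R^\beta)$.
\end{lem}
\begin{proof}
The function $e^{1+t/R^2}\sum_{l=1}^3\cosh(x_l/R)$ is convex in $x$ and solves the heat equation on $\Real^3$. By (\ref{Box}), it is a supersolution for $\Box$. For $-R^2\leq t\leq0$, it is bounded on $B_R$ and is at least $\frac12e^{K/2}$ on $\partial B_{KR}$. So the maximum principle gives (\ref{Barrier}). For the last claim, fix $K$ with $Ce^{-K/2}\leq K^{-3}$ and iterate.
\end{proof}

\begin{lem}
\label{Lem6}
In case \emph{(P)}, there is a horizontal unit vector $e$ such that $v=\langle x,e\rangle$ is of order $\frac15$. In case \emph{(C)}, there is an $x_0'$ such that $v=|x'-x_0'|^2+2t$ is of order $\frac15$.
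\end{lem}
\begin{proof}
For large $R$, consider the two extreme sheets of $M_{-R^2}$. Let $\delta(R)>0$ be the supremum of the distance from a point of one of them in $B_{2R}$ to the other.

\emph{Case} (P). The difference of the heights of the extreme sheets is a positive solution of a linear parabolic equation. After rescaling, this equation converges to the heat equation. By the Harnack inequality, $\limsup_{R\to\infty}\delta(KR)/\delta(R)\leq C$ for every $K\geq4$, where $C$ is independent of $K$. Hence $\delta(R)=O(R^{1/5})$.

Let
\[
h(R)=\min_{|e|=1}\sup_{P_R}|\langle x,e\rangle|,
\]
and let $e_R$ attain the minimum. By (\ref{Barrier}) and Lemma \ref{Lem4}, $h(R)=o(R)$. Fix a small $\theta$ and put $r=\theta R$. For large $R$ and $-R^2\leq t\leq-r^2$, the flow in $B_R$ consists of graphs $u_1<\dots<u_Q$ over $e_R^\perp$, with small gradient and with $|u_j|\leq h(R)$. At time $-r^2$ and in $B_{R/2}$, interior estimates give
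\[
R|Du_j|+R^2|D^2u_j|\leq Ch(R),
\]
with $C$ independent of $\theta$.

A non-negative function $g$ on a disc satisfies $g(y)\leq2g(0)+|y|^2\sup|D^2g|$, as one sees by expanding $g(y)+g(-y)$. Apply this to $u_Q-u_1$, and let $\ell$ be the affine function that measures the height above the tangent plane of $u_1(\cdot,-r^2)$ at $0$. We find that
\[
|\ell|\leq C\delta(r)+Ch(R)R^{-2}\big(|x|^2+4(t+r^2)\big)
\]
on the parabolic boundary of the flow in $B_{R/2}\times[-r^2,0]$. Both $\ell$ and the right hand side are annihilated by $\Box$, so the inequality also holds inside. Since $0\in M_0$, it bounds $\ell(0)$ as well. Thus
\[
h(\theta R)\leq C\delta(\theta R)+C\theta^2h(R).
\]

Choose $\theta$ with $C\theta^2\leq\theta/2$. Iterating, and using $h(R)\leq R$, we get $h(R)=O(R^{1/5})$. With suitable signs it follows that $|e_{2R}-e_R|=O(R^{-4/5})$. So $e_{2^j}$ converges to a vector $e$ with the required properties.

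\emph{Case} (C). Write the sheets in cylindrical coordinates as $|x'|=r_j(\varphi,z,t)$, with $r_1<\dots<r_Q$. After rescaling, the linear equation for $\sqrt{|t|}\,(r_Q-r_1)$ converges to the heat equation on the shrinking cylinder. Normalize this function by $R\delta(R)$. By the Harnack inequality, a subsequence converges on $t<-1$ to a non-negative solution, which is bounded by a universal constant on $\{z=0,\ t=-2\}$.

The average of the limit over $\varphi$ solves the heat equation on the line. So the Harnack inequality bounds it uniformly on $\{z=0,\ t\leq-3\}$. One more application, at scale $K$, gives $\limsup_{R\to\infty}\delta(KR)/\delta(R)\leq C/K$ for $K\geq4$. Hence $r_Q-r_1$ is of order $-1+\epsilon$ for every $\epsilon>0$.

Because $M_t$ is a graph, the ranges of $r_1(\varphi,\cdot,t)$ and $r_Q(\varphi,\cdot,t)$ are disjoint. Thus $r_1(\varphi,z,t)<r_Q(\varphi,\bar z,t)$ for all $z$ and $\bar z$. Consequently,
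\begin{equation}
\label{Osc}
r_j(\varphi,z,t)-r_1(\varphi,0,t)\quad\text{is of order }-1+\epsilon,\text{ for every }j.
\end{equation}

Put $\tau=-\log|t|$ and $\rho(\varphi,\tau)=|t|^{-1/2}r_1(\varphi,0,t)-\sqrt2$. Then $\rho\to0$ smoothly as $\tau\to-\infty$. The rescaled sheets are bounded in every $C^k$. By (\ref{Osc}) and interpolation, their derivatives along the axis are $O(e^{0.95\tau})$ in every $C^k$. So the rescaled flow equation reads
\[
\rho_\tau=\tfrac12\rho_{\varphi\varphi}+\rho+\mathcal N(\rho,\rho_\varphi,\rho_{\varphi\varphi})+O(e^{0.95\tau}),
\]
where $\mathcal N$ is smooth and vanishes to second order at $0$. The linear part has the eigenvalues $1-k^2/2$, for $k=0,1,2,\dots$.

For integers $\tau$, let $a(\tau)$ be the parabolic $C^{2,1/2}$ norm of $\rho$ on $[\tau-1,\tau]$. Use Duhamel's formula, backward from a time $\tau_0$ for the modes $k\leq1$ and forward from $-\infty$ for the others. With the Schauder estimates, this gives
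\[
a(\tau)\leq Ce^{0.45(\tau-\tau_0)}+C\sum_{s\leq\tau_0}e^{-|\tau-s|/2}a(s)^2\quad\text{for }\tau\leq\tau_0.
\]
If $\tau_0$ is very negative, then $\sup_{s\leq\tau_0}a(s)$ is small, and iteration yields $a(\tau)=O(e^{0.45\tau})$. The nonlinear term is therefore $O(e^{0.9\tau})$. A second use of Duhamel's formula gives
\[
\rho=e^{\tau/2}(c_1\cos\varphi+c_2\sin\varphi)+O(e^{0.9\tau}).
\]
Take $x_0'=(c_1,c_2)$. By (\ref{Osc}), $|x'-x_0'|-\sqrt{2|t|}$ is of order $-\frac45$ on every sheet. This proves the claim.
\end{proof}

In case (C), translate so that $x_0'=0$. In both cases put $\Sigma_t=\{v(\cdot,t)=0\}$. By (\ref{Box}), $\Box v=0$ in case (P), and $\Box v=-2\langle\n,\partial_z\rangle^2\leq0$ in case (C). So Lemma \ref{Lem5} applies to $\pm v$ in case (P), and to $v$ in case (C).

Fourth, we extend the sheets beyond the parabolic scale.

\begin{lem}
\label{Lem7}
Consider any sheet in case \emph{(P)}, or the outermost sheet in case \emph{(C)}. For large $|t|$, it extends within $M_t$ to the normal graph of a smooth function $d$ over $\Sigma_t\cap B_{|t|^{3/5}}$. For $j\leq2$, the quantity $|t|^{j/2}|\nabla^jd|$ is $O(|t|^{1/8})$ in case \emph{(P)} and $O(|t|^{-3/8})$ in case \emph{(C)}.
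\end{lem}
\begin{proof}
In case (P), let $M'_t=M_t$. In case (C), let $\gamma_t$ be the plane curve $|x'|=r_1(\varphi,0,t)$, and let $M'_t$ be the part of $M_t$ over the exterior of $\gamma_t$. It contains the outermost sheet. The only points of the graph $M_t$ over $\gamma_t$ have $z=0$, so in $\{z\neq0\}$ the flow $M'_t$ is a union of components of the flow $M_t$. Also, $v\geq\min_{\gamma_t}v$ on $M'_t$.

Since $\frac65\cdot\frac15<\frac14$, Lemmas \ref{Lem5} and \ref{Lem6} give in both cases
\begin{equation}
\label{Far}
|v|\leq CR^{1/4}\quad\text{on }M'_t\cap B_{10R^{6/5}},\text{ for }-4R^2\leq t\leq-R^2/4.
\end{equation}
Rescale parabolically by $1/R$. In the ball of radius $10R^{1/5}$, the signed distance $d$ to $\Sigma_t$ is then $O(R^{-3/4})$ on $M'_t$. With $w$ as in Lemma \ref{Lem2}, we have
\[
\Box d^2\leq C|d|-2(1-w^2),\qquad|\nabla w|\leq|A|+C.
\]
Consider a disc of radius $\frac1{10}$ in $\Sigma_t\cap B_{5R^{1/5}}$, whose center follows the normal motion of $\Sigma_t$. In case (C), assume that the center has $|z|\geq1$. Over this disc and the times $[-2,-\frac12]$, the inequalities above and (\ref{Curv}) give
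\begin{equation}
\label{Small}
\iint(1-w^2)\leq CR^{-3/4},\qquad\iint_{\{|w|<1/2\}}|\nabla w|\leq CR^{-3/8}.
\end{equation}

Any such disc can be joined to a fixed one near the origin by a chain of at most $CR^{1/5}$ such discs, in which consecutive discs overlap in a definite area. In case (C) we use one fixed disc at $z=1$ and one at $z=-1$. Over the fixed disc, $M'_t$ consists of a constant number $k\geq1$ of sheets, by Lemma \ref{Lem4}.

Since $\frac15<\frac38$, the sum of the quantities in (\ref{Small}) along the chain tends to zero. So, outside a set of times of measure $o(1)$, the errors in Lemma \ref{Lem2} have sum $o(1)$ along the chain. At such times the integers in that lemma all equal $k$.

Now take $R_i\to\infty$, and translate the rescaled flows along the plane, or along the axis, by vectors $p_i$ with $|p_i|\leq2R_i^{1/5}$ and $|p_i|\to\infty$. By the preceding paragraph and the first bound in (\ref{Small}), a subsequence converges to $\Sigma_t$ with multiplicity $k$ for almost every $t\in(-2,-\frac12)$. By Lemma \ref{Lem3} the convergence is smooth. For bounded $p_i$, smooth convergence of the sheets is Lemma \ref{Lem4}.

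Hence, for large $|t|$, the flow is everywhere in this region a union of small normal graphs at scale $\sqrt{|t|}$. The local graphs are ordered, so they patch together. The bounds follow from (\ref{Far}) and the Schauder estimates, because $d$ and $0$ solve the same quasilinear equation.
\end{proof}

Finally, we show that $v$ is bounded above. Let $d$ be as in Lemma \ref{Lem7}. Put $q=d$ in case (P) and $q=\sqrt{|t|}\,d$ in case (C). The equation for $d$ is, respectively,
\[
d_t=\Delta_{\Sigma_t}d+O(|t|^{-13/8})\qquad\text{or}\qquad d_t=\Delta_{\Sigma_t}d+\frac{d}{2|t|}+O(|t|^{-9/4}).
\]
So in both cases $q=O(|t|^{1/8})$ and $(\partial_t-\Delta_{\Sigma_t})q=O(|t|^{-3/2})$. Let $\bar q$ be the product of $q$ and a function that cuts off between $|x|=\frac12|t|^{3/5}$ and $|x|=|t|^{3/5}$. Then
\[
|(\partial_t-\Delta_{\Sigma_t})\bar q|\leq C|t|^{-3/2}+C\,\mathbf 1_{\{|x|\geq\frac12|t|^{3/5}\}}.
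\]

Fix $K$, and let $X=(x,t)$ satisfy $x\in\Sigma_t\cap B_{K\sqrt{|t|}}$, with $|t|$ large. Let $G_X(\cdot,s)$, for $s<t$, be the heat kernel of the flow $\Sigma_s$ based at $X$. In case (P) it is a Gaussian. In case (C) it is the product of a Gaussian in $z$ and the heat kernel of the unit circle at time $\frac12\log(s/t)$. It gives mass $O(e^{-c|s|^{1/5}})$ to the set $\{|x|\geq\frac12|s|^{3/5}\}$. Hence, by Duhamel's formula,
\[
\Big|q(X)-\int_{\Sigma_s}\bar q\,G_X(\cdot,s)\Big|\leq C_K\quad\text{for all }s<t.
\]
For two such points $X$ and $Y$, the explicit form of the kernels shows that
\[
\|G_X(\cdot,s)-G_Y(\cdot,s)\|_{L^1}=O(|s|^{-1/2})\quad\text{as }s\to-\infty.
\]
Since $\bar q=O(|s|^{1/8})$, letting $s\to-\infty$ gives $|q(X)-q(Y)|\leq2C_K$.

It follows that $v$ is of order $0$ on every sheet in case (P), and on the outermost sheet in case (C). In the latter case $v$ is smaller on the other sheets, so $v_+$ is of order $0$, which is all that the proof of Lemma \ref{Lem5} uses. Therefore $|\langle x,e\rangle|\leq C$ on the whole flow in case (P), and $|x'|^2+2t\leq C$ on the whole flow in case (C). These are cases (2) and (3) of Theorem \ref{Thm2}. Neither can hold for an entire graph, so Theorem \ref{Thm1} follows as well.\qed

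\section{Proof of Theorem \ref{Thm3}}
The level sets of a steep graph move almost by mean curvature; see \cite{ES} and \cite{SS}. We look for a graph whose level sets leave $\sqrt{-t}\,\Gamma$ along the first eigenfunction of the stability operator, as the one-sided ancient flows of \cite{CCMS} do.

Let $\nu$ be the outward normal of $\Gamma$. Let $\phi>0$ satisfy $L\phi=\mu\phi$, where
\[
L=\Delta_\Gamma-\tfrac12\langle y,\nabla\,\cdot\,\rangle+|A|^2+\tfrac12.
\]
We have $LH=H$ by \cite{CM}, and $H$ changes sign by \cite{H}. Hence $\mu>1$.

Define a function $\sigma$ near $\Gamma$ by $\sigma(p+s\phi(p)\nu(p))=s$. The linearization of $\frac12\langle y,\nu\rangle-H$ is $L$, and $|D\sigma|=1/\phi$ on $\Gamma$. So the level sets of $\sigma$ satisfy
\begin{equation}
\label{Level}
|D\sigma|\Big(\frac12\langle y,\nu\rangle-H\Big)=\mu\sigma+O(\sigma^2).
\end{equation}
Fix a small $\delta>0$. Outside $\{|\sigma|<3\delta\}$, set $\sigma=-3\delta$ in the interior of $\Gamma$ and $\sigma=3\delta$ in the exterior. Below, $\sigma$ is always evaluated at $x'/\sqrt{|t|}$.

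First, we construct barriers. Let $F:(-\infty,\delta)\To\Real$ be a smooth function that is constant for $s\leq-2\delta$ and satisfies
\[
F(s)=\frac{s}{1-s/\delta}\ \text{ for }s\geq-\delta,\qquad0\leq F'(s)\leq(1-s/\delta)^{-2}\ \text{ for }s\leq-\delta.
\]
Put $F=+\infty$ on $[\delta,\infty)$.

\begin{lem}
\label{Lem8}
If $\delta$ is small, there are constants $b,T>0$ such that, for $t\leq-T$, the functions
\[
U^\pm=\pm|t|^\mu F(\pm\sigma)\pm b|t|^{1-\mu}
\]
are respectively a supersolution and a subsolution of \emph{(\ref{Graph})} where they are finite.
\end{lem}
\begin{proof}
We treat $U^+$, as the other case is symmetric. Let $V=|t|^\mu F(\sigma)$, and let $\nu$ be the normal of the level sets of $\sigma$. By (\ref{Level}), the left side of (\ref{Graph}) minus the right side, evaluated on $V$, equals $I-J$, where
\[
I=|t|^{\mu-1}\big(\mu(\sigma F'-F)+O(\sigma^2)F'\big),\qquad J=\frac{D^2V(\nu,\nu)}{1+|DV|^2}.
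\]
Moreover,
\[
|J|\leq\frac{C|t|^{\mu-1}(F'+|F''|)}{1+|t|^{2\mu-1}F'^2}.
\]

For $-\delta\leq\sigma<\delta$ we have $\sigma F'-F=\sigma^2F'/\delta$, so $I\geq0$ if $\delta$ is small. In this range $F'\geq\frac14$ and $F''=2F'^{3/2}/\delta$, so $|J|\leq C_\delta|t|^{-\mu}$. For large $b$, this is at most $\partial_t(b|t|^{1-\mu})=b(\mu-1)|t|^{-\mu}$.

For $\sigma\leq-\delta$ we have $F\leq-\delta/2$ and $|\sigma|F'\leq\delta/4$, so $I\geq\frac18\mu\delta|t|^{\mu-1}$. Since $F'$ is smooth and non-negative, $|F''|\leq C_\delta\sqrt{F'}$ in this range. Hence $J=o(|t|^{\mu-1})$ uniformly as $t\to-\infty$.
\end{proof}

Second, we solve from earlier and earlier times. Let $\chi$ be smooth, odd and non-decreasing, with $\chi(s)=s$ on $[0,\delta]$ and $\chi$ constant on $[2\delta,\infty)$. For $k>T$, let $u_k$ be the bounded entire solution of (\ref{Graph}) with $u_k(\cdot,-k)=k^\mu\chi(\sigma)$; see \cite{EH1}. Since $-F(-s)\leq\chi(s)\leq F(s)$, the maximum principle gives
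\begin{equation}
\label{Trap}
U^-\leq u_k\leq U^+\quad\text{for }-k\leq t\leq-T.
\end{equation}
This bounds $u_k$ from both sides only near $\sqrt{-t}\,\Gamma$. The next lemma shows that the limit is nevertheless entire.

\begin{lem}
\label{Lem9}
After increasing $T$, the functions $u_k$, for large $k$, are uniformly bounded on each compact subset of $\Real^n\times(-\infty,-T]$.
\end{lem}
\begin{proof}
Let $\tilde U^+$ be the barrier of Lemma \ref{Lem8} with $\delta/2$ in place of $\delta$. There is a $c>0$ such that, at time $-R^2$ and for $|a|\leq cR$, the function $\tilde U^+(\cdot-a,-R^2)$ is finite only where $\sigma\leq\frac34\delta$. On that set, $u_k\leq CR^{2\mu}$ for $k\geq R^2$, by (\ref{Trap}). By the maximum principle,
\[
u_k(x',t)\leq\tilde U^+(x'-a,t)+CR^{2\mu}\quad\text{for }|a|\leq cR\text{ and }-R^2\leq t\leq-T.
\]
Given a compact set, take $R$ large. For each $(x',t)$ in the set, we can then choose $a$ with $x'-a\in\sqrt{-t}\,\Gamma$, and we get $u_k(x',t)\leq CR^{2\mu}$. The lower bound is proved in the same way.
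\end{proof}

Finally, by the interior estimates of \cite{EH2}, a subsequence of the $u_k$ converges smoothly to an entire ancient solution $u$ satisfying (\ref{Trap}). By the existence theorem of \cite{EH2}, it extends to all later times.

The level sets of $\sigma$ near $\Gamma$ have uniformly bounded area ratios. By the coarea formula, so do the initial graphs of the $u_k$. The monotonicity formula then shows that $u$ has finite entropy.

The initial graphs, rescaled by $k^{-1/2}$, converge smoothly to $\Gamma\times\Real$. So the Gaussian density ratios of $u$ about the space-time origin, at times before $-T$, are at most the Gaussian area of $\Gamma\times\Real$. On the other hand, (\ref{Trap}) shows that $|\sigma|\leq C_K|t|^{1/2-\mu}$ wherever $|u|\leq K\sqrt{|t|}$. Hence every blow-down is supported in $\Gamma\times\Real$.

A blow-down is non-zero, so by the constancy theorem it is a positive integer multiple of $\Gamma\times\Real$. The density bound forces the multiplicity to be one, and Brakke's regularity theorem makes the convergence smooth. The last assertion of Theorem \ref{Thm3} follows, because $\Gamma\times\Real$ is not mean convex, is not a graph, and is invariant only under vertical translations.\qed

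\end{document}
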